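\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\hw}{\hat w}
\newcommand{\Wgh}{W(\mathfrak{g}/\mathfrak{h})}
\newcommand{\hWgh}{\hat W(\mathfrak{g}/\mathfrak{h})}
\newcommand{\oM}{\overline{M}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Ad}{\mathrm{Ad}}

\title{\bf Instantons and Gravitational Correlators\\ in Topological Gauged WZW Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The topological $G/H$ gauged WZW models (the twisted Kazama--Suzuki models) are coupled to two-dimensional gravity, for any simple group $G$ and any level. Their correlation functions are evaluated in each instanton sector. The answer is a finite sum over stable graphs. It is built from the Verlinde numbers of $G$, the quantum cohomology of $G/H$, and an $R$-matrix in which the weight $\la$ of a field enters as the spectral parameter $(\la+\rho)/(k+g^\vee)$. The normalization of the fields is determined as a product of Gamma functions. On the sphere the result covers every K\"ahler homogeneous space. At higher genus, given the usual sewing axioms, it covers those with semisimple quantum cohomology, including $G/T$ and all hermitian symmetric spaces. For $SU(2)/U(1)$ the data reduce to those of Witten's higher spin class.
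\end{abstract}

\section{Introduction}

An $N=2$ superconformal field theory can be twisted to a topological one \cite{EY,DVV}. The Kazama--Suzuki cosets \cite{KS} give such a theory for each compact K\"ahler homogeneous space $G/H$ and each level $k$, and these theories have a Lagrangian description as gauged WZW models \cite{W}. Nakatsu and Sugawara \cite{NS} used this description to relate different instanton back-grounds. For simply-laced $G$ they found, on the sphere,
\begin{equation}
\langle\,\mathcal U_{\gamma_1}(O_1)\cdots\mathcal U_{\gamma_n}(O_n)\,\rangle_{c_1}
=\langle\, O_1\cdots O_n\,\rangle_{c_1+\sum\gamma_a},
\label{NS}
\end{equation}
where $\mathcal U_\gamma$ is the spectral flow and $c_1$ is the Chern class of the gauge field.

This relation compares two correlators but evaluates neither. It also says nothing at genus $g\geq2$, where the correlators of the matter theory vanish. They cease to vanish when the model is coupled to gravity. For $SU(2)/U(1)$ the coupled model was described by Witten \cite{W} in terms of higher spin structures. The resulting classes are now well understood \cite{FSZ}, and Pandharipande, Pixton and Zvonkine \cite{PPZ2} expressed them through the $sl_2$ Verlinde algebra and a hypergeometric series. At higher rank, calculations have used a Landau--Ginzburg potential, which is known only for special cosets \cite{LVW,Ge,BGK,BB}. Correlators without gravity were also obtained by localization, mainly for Grassmannians \cite{BHT}. We know of no solution with gravity for general $G$ and $k$. Our purpose is to give one.

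Section 2 describes the observables and defines their correlators as cohomology classes on the moduli space of curves. In section 3 we perturb the model by the ghost fields of the simple roots and compute the perturbed ring with its exact normalization. Section 4 contains the main result, Theorem \ref{main}. For unit-normalized observables $O_{\la,w}$ in the sector with instanton number $d$, it gives
\begin{equation}
\Big\langle\prod_{a=1}^n\tau_{j_a}(O_{\la_a,w_a})\Big\rangle_{g,d}
=\frac{F(0,w_{\max})^{1-g}}{\prod_aF(\la_a,w_a)}\;
[q^d]\int_{\oM_{g,n}}\bG_{g,n}(\la_a;\sigma_{w_a})\prod_a\Psi_a^{j_a}.
\label{intro}
\end{equation}
Here $\tau_j$ is the $j$-th gravitational descendant, $\Psi_a$ is the cotangent class at the $a$-th point, and $[q^d]$ takes a coefficient. $F$ is the Gamma product (\ref{F}) and $\bG$ is the graph sum (\ref{graph}). Section 5 gives our conclusions. Appendix A treats the matrix elements of the ghost system, and appendix B evaluates the couplings needed in section 3.

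The plan of perturbing to a semisimple point and applying the Givental--Teleman theorem \cite{Gi,Te} is taken from \cite{PPZ1,PPZ2}. Fusion rings were related to perturbed chiral rings in \cite{Ge} and to quantum cohomology in \cite{W2}; see also \cite{BK}. At genus zero we use only standard properties of conformal blocks and the theorems cited below. At higher genus we also assume that the twisted model obeys the sewing axioms, as is customary when it is coupled to gravity. This assumption is stated as (S) in section 2.2.

\section{Topological Gauged WZW Models Coupled to Gravity}

We first fix the notation. Let $G$ be compact, simple and simply connected. It need not be simply-laced. Let $H\supset T$ be the centralizer of a torus. The positive roots split as $\Delta^+=\Delta^+_\gh\sqcup\Delta^+_\gm$, and the simple roots $\al_i$ accordingly have indices in $I_\gh\sqcup I_\gm$. We write $\rho$ and $\rho_\gm$ for the half sums of $\Delta^+$ and $\Delta^+_\gm$, and $\Lambda_i$ for the fundamental weights. Long roots have square length 2, and $\al^\vee=2\al/(\al,\al)$.

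Let $P_k$ be the set of integrable weights at level $k\in\bz_{\geq0}$, and let $\la^*$ be the conjugate of $\la$. Set
\[
\kappa=k+g^\vee,\qquad \ep_i=\frac{(\al_i,\al_i)}{2\kappa},\qquad
\nu_\la=\frac{\la+\rho}{\kappa},\qquad \gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)} .
\]
Then $0<(\nu_\la,\al)<1$ for $\al\in\Delta^+$. An element of the affine Weyl group is written $\hw=t_{-b}w$ with $b$ in the coroot lattice $Q^\vee$. It acts by $\hw*\la=w(\la+\rho)-\rho-\kappa b$.

Let $\Wgh$ and $\hWgh$ be the sets of minimal representatives of $W_\gh\backslash W$ and $\hat W_\gh\backslash\hat W$. Each affine coset contains an element $t_{-b}w$ with $w\in\Wgh$. So $\hWgh$ is labelled by pairs $(w,d)$, where
\[
d=[b]\in Q^\vee/Q^\vee_\gh=\pi_1(H)=H_2(G/H,\bz).
\]
For $w\in\Wgh$, let $\sigma_w$ be the Schubert class of $G/H$ of complex degree $l(w)$ which is usually indexed by $w^{-1}$. Its Poincar\'e dual is $\sigma_{w^\vee}$, and $\sigma_{w_{\max}}$ is the class of a point.

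\subsection{Physical Observables and Spectral Flow}

Let $L(\la)$ be the integrable module, and let $\mathcal F$ be the Fock space of the ghosts $\psi^\al,\chi_\al$ $(\al\in\Delta^+_\gm)$. The field $\psi^\al$ has spin 0 and weight $-\al$. The space $L(\la)\otimes\mathcal F$ carries the total $\gh$-current $\hat J$ and a unitary $N=2$ algebra commuting with it. The coset states are the highest weight vectors for $\hat J$. We denote the twisted generators by $Q$, $G_n$ and $L_n$, normalized by $\{Q,G_n\}=L_n$ and $Q^\dagger=G_0$.

The spectrum is known \cite{LVW,HT,La}. The eigenvalues of $L_0$ are non-negative and have a common denominator. Its kernel has the orthonormal basis
\begin{equation}
O_{\la,\hw}=v_{\hw\la}\otimes\varphi_{\hw},\qquad \la\in P_k,\quad \hw\in\hWgh .
\label{obs}
\end{equation}
Here $v_{\hw\la}$ is the extremal weight vector, and $\varphi_{\hw}$ is obtained by filling the ghost modes of the inversion set of $\hw$. These vectors are chiral primaries. They are killed by $Q$ and by $G_n,L_n$ with $n\geq0$. Their duals are killed by $Q$ and by $G_n,L_n$ with $n=-1,0$.

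The $\gt$-weight of $O_{\la,\hw}$ is $\hw*\la$, and this weight determines $(\la,\hw)$. The ghost number is $l(w)+2(\rho_\gm,d)$. The $N=2$ charge and the back-ground charge are
\begin{equation}
r_{\la,w}=l(w)+\frac2\kappa(\rho_\gm,w*\la),\qquad
\hat c=\dim_\bc G/H-\frac4\kappa(\rho_\gm,\rho_\gm).
\label{charge}
\end{equation}

The observable $U_d=O_{0,(1,d)}$ has charge zero, so unitarity gives $G_{-1}U_d=L_{-1}U_d=0$. Its field is independent of position and its adjoint is $U_{-d}$. It is the unitary spectral flow operator which sends $O_{\la,(w,d')}$ to $O_{\la,(w,d+d')}$. This is the content of (\ref{NS}) for $\gamma\in Q^\vee$, and it does not require $G$ to be simply-laced. Summing over the $H$-bundles amounts to setting $U_d=1$. What remains is a finite dimensional space $A$ with basis $O_{\la,w}$, where $\la\in P_k$ and $w\in\Wgh$.

\subsection{Correlators on the Moduli Space}

We use the diagonal model. The diagonal WZW models of $G$ and $H$ give positive hermitian forms on their spaces of conformal blocks. These forms are flat, orthogonal under factorization and invariant under charge conjugation. They are normalized by requiring unit two point functions.

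Let $\theta$ be a $G$-block with inputs $\la_1,\dots,\la_n$ and output $\la_\infty$. Multiply it by the ghost correlator and evaluate it on the $\hat J$-modules generated by coset states. The result is an $H$-block, whose components in a flat frame are the blocks of the coset \cite{GK}. For $H=T$ and weights $\mu_a$, its square norm is the square modulus of the correlator times
\begin{equation}
\prod_{a<b}|z_a-z_b|^{-2(\mu_a,\mu_b)/\kappa}.
\label{coulomb}
\end{equation}

For observables $O_1,\dots,O_n,O_\infty$, define the form
\begin{equation}
\omega_\theta=\Big\langle O_\infty\Big|\prod_{a=1}^n\big(O_a+dz_a\,G_{-1}O_a\big)(z_a)\Big\rangle_\theta .
\label{omega}
\end{equation}
It is closed because $\{Q,G_{-1}\}=L_{-1}$. The Ward identities for $L_{-1},L_0,G_{-1},G_0$ show that it descends to $M_{0,n+1}$. By charge conservation it has the pure degree $p=\sum_ar_a-r_\infty$. The correlator of the full model is
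\begin{equation}
\Om(O_1,\dots,O_n|O_\infty)=\sum_\theta|\omega_\theta|^2,\qquad
|\omega|^2=(-1)^{p(p-1)/2}\Big(\frac i{2\pi}\Big)^p\omega\wedge\bar\omega .
\label{Omega}
\end{equation}
Here $\theta$ runs over an orthonormal basis, and the $H$-blocks are contracted with their hermitian form.

We need the behavior of (\ref{omega}) at the boundary. Let the points in a subset $S$ collide, so that $z_a=x+\zeta\tilde z_a$ for $a\in S$. The operators $L_{-1},L_0,G_{-1},G_0$ generate the translations, the dilations and their odd partners. Hence the factors of (\ref{omega}) with $a\in S$ combine into the field at $x$ of the state
\begin{equation}
(1+dx\,G_{-1})\;\zeta^{L_0}\Big(1+\frac{d\zeta}\zeta\,G_0\Big)\,\Xi(\tilde z).
\label{node}
\end{equation}
Here $\Xi(\tilde z)$ is the same product, taken at the points $\tilde z_a$ and applied to the vacuum. For nested clusters there is one such factor at each node. These expansions converge, by the factorization of conformal blocks \cite{TUY}.

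Now $L_0\geq0$, and $G_0$ kills the kernel of $L_0$. So $d\zeta/\zeta$ always comes with a positive power of $\zeta$, and $\omega_\theta$ is a holomorphic form in a fixed root of $\zeta$. At $\zeta=0$ only the states (\ref{obs}) propagate, and
\begin{equation}
\omega_\theta\big|_{\zeta=0}=\sum_{O}\omega(O_S|O)\wedge\omega(O,O_{S^c}|O_\infty).
\label{fact}
\end{equation}
Thus $\Om$ is a closed form which is smooth in local branched covers of $\oM_{0,n+1}$. By the de Rham theorem for orbifolds it defines a cohomology class. Distinct states $O$ in (\ref{fact}) have distinct weights and belong to orthogonal $H$-channels, so this class factorizes on the boundary. If one of the inputs is $1$ or $U_d$, the form does not depend on its position and is a pull-back.

Set $U_d=1$, and let $\eta(O,O')$ be the coefficient of $O_{0,w_{\max}}$ in the product $OO'$. By M\"obius covariance, lowering the last index of (\ref{Omega}) with $\eta$ gives classes $\Om_{0,n+1}$ which are symmetric in all the points. They form a genus zero cohomological field theory (CohFT) with unit \cite{KM}.

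At higher genus we make the standard assumption \cite{W,DVV,Gz}:
\begin{quote}
(S) The twisted diagonal model is defined on surfaces of every genus and obeys the sewing axioms. The insertions of $G$ and $\bar G$ along the moduli give closed forms $\Om_{g,n}$ on $M_{g,n}$, with back-ground charge $(1-g)\hat c$.
\end{quote}
The argument based on (\ref{node}) is local at a node, so under (S) it applies at every genus. We obtain a CohFT with unit on $A$, and
\begin{equation}
\deg_\bc\Om_{g,n}(O_1,\dots,O_n)=(g-1)\hat c+\sum_ar_a .
\label{deg}
\end{equation}
The left side of (\ref{intro}) is the integral of $\Om_{g,n}\prod_a\Psi_a^{j_a}$ over $\oM_{g,n}$.

\section{The Perturbed Ring of Observables}

For $i\in I_\gm$ let $\phi_i=O_{0,s_i}=\psi_0^{\al_i}|0\rangle$. Its charge is $r_i=1-2(\rho_\gm,\al_i)/\kappa<1$. The perturbed correlators are
\begin{equation}
\Om^t_{g,n}(\,\cdots)=\sum_{m}\frac{t^m}{m!}\,\pi_*\Om_{g,n+|m|}(\,\cdots,\phi^m).
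\label{shift}
\end{equation}
Here $m=(m_i)$ is a multi-index, $\phi^m$ means $m_i$ copies of each $\phi_i$, and $\pi$ forgets the added points. We identify $m$ with $\sum m_i\al_i$. The sum is finite by (\ref{deg}), since $r_i<1$.

The classes $\Om^t$ form a CohFT with the same unit and metric \cite{PPZ1}. In particular they define a commutative associative product $\circ$. The factorization (\ref{fact}) also holds before we set $U_d=1$, and until (\ref{ring}) we keep the label $d$. Multiplication by $U_d$ is not perturbed, because a pulled back form has no component of top degree.

The normalization of the fields will be expressed by
\begin{equation}
F(\la,w)=\prod_{\al\in\Delta^+_\gm}
\left(\frac{\gamma\big(\{(w\nu_\la,\al)\}\big)}{\gamma\big((\rho,\al)/\kappa\big)}\right)^{1/2},
\label{F}
\end{equation}
where $\{x\}$ is the fractional part of $x$. This is invariant under $w\to w'w$ for $w'\in W_\gh$. We parametrize the couplings as
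\begin{equation}
t_i=y_i\,F(0,s_i)/\ep_i,\qquad y_i>0 .
\label{coupling}
\end{equation}

In sections 3.1 and 3.2 we take $H=T$ and $y_i=1$. Then $F(0,s_i)=1/\gamma(\ep_i)$. The descendant of $\phi_i$ is the screening current
\[
G_{-1}\phi_i=\ep_i^{1/2}f_i ,
\]
where $f_i(z)$ is the current of the $i$-th lowering Chevalley generator on $L(\la)\otimes\mathcal F$. The number of screenings in a correlator is fixed by $m=\sum_a\mu_a-\mu_\infty$.

\subsection{The Sector without Ghosts}

Take all the inputs to be of the form $O_{\la_a,1}$, and integrate over the screening points. By Lemma \ref{A1} the ghost parts of the currents drop out, and the output must be of the form $O_{\la_\infty,1}$. So the contribution of a block $\theta$ is the Coulomb gas integral
\begin{equation}
I(\theta)=\frac{t^m\ep^m}{m!}\int\prod_{s=1}^{|m|}\frac{d^2x_s}{\pi}\;
\Big\|\Big\langle v_{\la_\infty}\Big|\prod_sf_{i_s}(x_s)\prod_av_{\la_a}(z_a)\Big\rangle_\theta\Big\|^2 ,
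\label{I}
\end{equation}
where the norm includes the factor (\ref{coulomb}). Such integrals were introduced in \cite{FGK}. Their convergence and flatness were proved in \cite{Ra,Be}. We need to compare them with the WZW norm $\|\theta\|$, and we claim that
\begin{equation}
I(\theta)=\frac{c(\la_\infty)}{\prod_ac(\la_a)}\,\|\theta\|^2
\label{Inorm}
\end{equation}
for a unique positive function $c$ on $P_k$.

The form $I$ is positive definite. Indeed, the residues of the integrand at $x_s=z_a$ give the values of $\theta$ on the lowered vectors $f\cdots f\,v_{\la_a}$, and these determine $\theta$. It is also flat. For a flat section $\theta$, it is the fiber integral of the closed form $|\omega_\theta|^2$ and so does not depend on the $z_a$.

Next we check factorization. Let $\theta$ and $\theta'$ have definite intermediate weights $\la$ and $\la'$ in the channel $z_1\to z_2$. If their monodromies around $z_1=z_2$ differ, the constant $I(\theta,\theta')$ is zero. Otherwise $\omega_\theta\wedge\bar\omega_{\theta'}$ is single-valued near this boundary, and we can integrate it over the singular fiber. The components of that fiber correspond to the ways of distributing the screenings between the two spheres. On each component the weight at the node is fixed, and it determines the intermediate observable. Hence (\ref{fact}) gives zero if $\la\neq\la'$. If $\la=\la'$ it gives the product of the two integrals (\ref{I}).

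For two inputs, write $I(\theta)=(J\theta,\theta)$. Then $J$ is a positive natural automorphism of the fusion product. The two channels of a triple product give
\[
J_{12,3}\,J_{12}=J_{1,23}\,J_{23}.
\]
On each side the two factors commute, by naturality. So $\log J$ is an additive 2-cocycle in the Davydov--Yetter complex of the category of integrable modules. This is a fusion category \cite{Hu}, and the complex of a fusion category is exact in positive degrees \cite[Theorem 2.27]{ENO}. Thus $\log J$ is the coboundary of a function of $\la$, which may be taken real. This proves (\ref{Inorm}) for two inputs, and factorization gives the general case. A related argument occurs in \cite{Re}.

The ratio of two possible functions $c$ is positive and multiplicative on fusion channels. It is bounded, so it equals 1. Uniqueness and charge conjugation then give $c(\la^*)=c(\la)$.

Summing (\ref{Inorm}) over an orthonormal basis, we find that the fields $c(\la)O_{\la,1}$ multiply by the fusion coefficients $N_{\la_1\la_2}^{\la_3}$ of $G$ at level $k$.

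\subsection{Multiplication by the Ghost Fields}

Put $x_i=\ep_it_i\phi_i$. Multiplication by $x_i$ preserves $\la$ and raises the ghost number by one. The coefficient of $O_{\la,\hw'}$ in $x_i\circ O_{\la,\hw}$ is
\begin{equation}
\ep_im_i\cdot\frac{t^m}{m!}\int_{\oM_{0,|m|+2}}\Om(O_{\la,\hw},\phi^m|O_{\la,\hw'}),
\qquad m=\hw*\la-\hw'*\la .
\label{entry}
\end{equation}
The factor $m_i$ arises because one of the $m_i$ copies of $\phi_i$ is the unintegrated one. The rest of (\ref{entry}) does not depend on $i$.

Suppose that (\ref{entry}) is not zero. Split each current into its $G$-part and its ghost part, and move the mode of $\psi$ to the left. Some ghost matrix element of the kind considered in Lemma \ref{A2} is then non-zero. Therefore $\hw'$ is the product of an affine reflection and $\hw$. If $\hw=t_{-b}w$, this means
\[
\hw'=t_{-b-n\beta^\vee}\,s_\beta w,\qquad \beta\in\Delta^+,\quad n\in\bz .
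\]
The ghost numbers give $l(s_\beta w)-l(w)+2n(\rho,\beta^\vee)=1$. Since $l(s_\beta)\leq2(\rho,\beta^\vee)-1$, only two cases are possible:
\begin{equation}
\begin{array}{ll}
n=0, & l(s_\beta w)=l(w)+1;\\[2pt]
n=1, & l(s_\beta w)=l(w)+1-2(\rho,\beta^\vee).
\end{array}
\label{edges}
\end{equation}
We call such a pair $w\to s_\beta w$ a classical or a quantum edge, respectively. These are the pairs that occur in the quantum Chevalley formula \cite{FW} for $G/T$,
\begin{equation}
\sigma_{s_i}\star\sigma_w=\sum_{w\to s_\beta w}(\Lambda_i,\beta^\vee)\,q^{n\beta^\vee}\sigma_{s_\beta w}.
\label{chev}
\end{equation}

On an edge, $m$ is a multiple of $\beta$. So $\ep_im_i$ is proportional to $(\Lambda_i,\beta^\vee)$, with a factor independent of $i$. Identify $q^b\sigma_w$ with $F(\la,w)O_{\la,t_{-b}w}$. Then $x_i$ acts by (\ref{chev}), except that each term is multiplied by a number depending on $\la$ and on the edge. This number is independent of $i$, and it is independent of $b$ because $x_i$ commutes with $U_b$.

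If $\beta=\al_i$ is simple, Lemma \ref{B1} evaluates (\ref{entry}) as $1/\gamma(\{(w\nu_\la,\al_i)\})$. On the other hand, $s_i$ permutes the positive roots other than $\al_i$, and $\gamma(x)\gamma(1-x)=1$. Hence
\[
F(\la,w)/F(\la,s_iw)=\gamma\big(\{(w\nu_\la,\al_i)\}\big).
\]
So the extra number is 1 on the edges with simple $\beta$. The $x_i$ commute, and Lemma \ref{B2} shows that it is 1 on every edge.

The ring $QH^*(G/T)[q^{-1}]$ is generated by the $\sigma_{s_i}$ and the $q^b$. It follows that the sector $\la=0$ is this ring, and that in every sector
\begin{equation}
F(\la,w)\,O_{\la,t_{-b}w}=(q^b\sigma_w)\circ F(\la,1)\,O_{\la,1}.
\label{free}
\end{equation}

It remains to find $c$. Write $c(\la)=u(\la)F(\la,1)$, and consider the coefficient of $O_{0,w_{\max}}$ in $O_{\la,1}\circ O_{\la^*,w_{\max}}$. No screening is needed, and the coefficient is the two point function of the WZW model, which is 1. Computing it instead from (\ref{free}) and section 3.1, we obtain
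\[
u(\la)\,u(\la^*)\,F(\la,1)\,F(\la^*,w_{\max})=F(0,w_{\max}).
\]
Since $w_{\max}\nu_{\la^*}=-\nu_\la$, the factors $F$ cancel. Also $u(\la^*)=u(\la)>0$. Therefore
\begin{equation}
c(\la)=F(\la,1).
\label{cF}
\end{equation}
So the basis $F(\la,w)O_{\la,t_{-b}w}$ multiplies as the tensor product of the fusion basis and the basis $q^b\sigma_w$.

\subsection{General K\"ahler Homogeneous Spaces}

We now compare $G/H$ with $G/T$, and mark the quantities of the two models by superscripts $H$ and $T$. For $\hw\in\hWgh$, the observable of the $G/T$ model is that of the $G/H$ model tensored with the vacuum of the $H/T$ ghosts. Insert such observables in the $G/T$ model, and integrate screenings of the types $j\in I_\gh$ only, with $y_j=1$.

The current $G^T$ is the sum of $G^H$ and the corresponding current of $H/T$, and the latter lowers the $H/T$ ghost number. Nothing in this correlator raises that number, so each $G^T_{-1}O_a$ can be replaced by $G^H_{-1}O_a$. The screening current $f_j$ is $\hat J_{f_j}$ plus a bilinear in the $H/T$ ghosts. These bilinears have negative weight and drop out between the vacua.

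The screening integral is therefore the form (\ref{I}) for the simple factors of $H$, evaluated on the $H$-block $\omega^H_\theta$. The center of $H$ contributes the same factor (\ref{coulomb}) in both models. The numbers $\ep_j$ and $(\mu+\rho,\al)/\kappa$ do not depend on the normalization of the invariant form. So (\ref{Inorm}) and (\ref{cF}) apply to $H$, with $c(\hw*\la)=F^T/F^H$. By Fubini's theorem we obtain an identity of cohomology classes,
\begin{equation}
\frac{\prod_aF^H_a}{F^H_\infty}\;\Om^H(O_1,\dots,O_n|O_\infty)
=\frac{\prod_aF^T_a}{F^T_\infty}\;\frac{t^m}{m!}\,\pi_*\Om^T(O_1,\dots,O_n,\phi^m|O_\infty).
\label{HT}
\end{equation}
Here $m=\sum_a\mu_a-\mu_\infty$. If $m$ is not a non-negative combination of the $\al_j$ with $j\in I_\gh$, the left side is zero.

Include the perturbing fields $\phi_i$, $i\in I_\gm$, among the $O_a$. The couplings (\ref{coupling}) of the two models correspond under (\ref{HT}). Hence the structure constants of the $G/H$ model, in the basis $F^HO$, are those of the $G/T$ model with labels restricted to $\hWgh$.

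Let $t_{-b}w'\in\hWgh$ be the element with label $(w,d)$. Minimality means that $(\al,b)\in\{0,-1\}$ for $\al\in\Delta^+_\gh$, with $w'^{-1}\al>0$ exactly when $(\al,b)=0$. The comparison formula of Peterson and Woodward \cite{Wo} applies to this lift. It states that, for $w_1,w_2\in\Wgh$, the coefficient of $q^b\sigma_{w'}$ in $\sigma_{w_1}\star\sigma_{w_2}$ on $G/T$ equals the coefficient $C^{w,d}_{w_1w_2}$ of $q^d\sigma_w$ in the same product on $G/H$.

Finally we restore $y$ and set $U_d=1$. Put $y^\mu=\prod_{i\in I_\gm}y_i^{\mu_i}$ for $\mu=\sum\mu_i\al_i$. Each term of the product acquires the factor $y^m$. In terms of
\begin{equation}
e_{\la,w}=y^{-w*\la}F(\la,w)\,O_{\la,w},\qquad q^d=y^{\kappa d},
\label{basis}
\end{equation}
we arrive at
\begin{equation}
e_{\la_1,w_1}\circ e_{\la_2,w_2}=\sum_{\la,w,d}N^\la_{\la_1\la_2}\,C^{w,d}_{w_1w_2}\,q^d\,e_{\la,w}.
\label{ring}
\end{equation}

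\section{Correlation Functions in All Instanton Sectors}

\subsection{The Sum over Stable Graphs}

Let $B$ be the small quantum cohomology of $G/H$ at the point $q$, and let $\eta_B$ be its Poincar\'e pairing. In this subsection we suppose that $B$ is semisimple for generic $q$. This holds for $G/T$ \cite{Ko} and for all hermitian symmetric spaces \cite{CMP}.

Let $\xi$ be quantum multiplication by $c_1(G/H)$. For $\la\in P_k$ define an operator on $B$ by
\begin{equation}
\mathsf M_\la\,\sigma_w=\Big(l(w)-\tfrac12\dim_\bc G/H+2(\rho_\gm,w\nu_\la)\Big)\sigma_w .
\label{M}
\end{equation}
Let $R_\la(z)=1+R_{\la,1}z+\cdots$ be the solution of
\begin{equation}
[R_{\la,j+1},\xi]=(j+\mathsf M_\la)R_{\la,j}.
\label{rec}
\end{equation}
Its existence is part of the theorem below. Write the operators in blocks according to the distinct eigenvalues $u$ of $\xi$. The case $j=0$ forces $\mathsf M_{uu}=0$, and then the solution is unique:
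\begin{equation}
(R_{j+1})_{uu'}=\frac{\big((j+\mathsf M)R_j\big)_{uu'}}{u'-u}\quad(u\neq u'),\qquad
(R_{j})_{uu}=-\frac1j\sum_{u'\neq u}\mathsf M_{uu'}(R_j)_{u'u}.
\label{sol}
\end{equation}

The last term of (\ref{M}) has the form of the diagonal term in the equivariant Chevalley formula \cite{Mi}. Thus (\ref{rec}) comes from the equivariant quantum connection, with the equivariant parameter proportional to $z\nu_\la$. For $G/T$ that connection is the quantum Toda system \cite{Ki}.

For a stable graph $\Gamma$ of type $(g,n)$, let $\iota_\Gamma$ be the gluing map to $\oM_{g,n}$. A coloring of $\Gamma$ assigns $\la_a$ to the $a$-th leg and a pair of conjugate weights $\la,\la^*\in P_k$ to the two halves of each edge. Define
\begin{equation}
\bG_{g,n}(\la_a;\sigma_a)=\sum_\Gamma\sum_{\rm colorings}\frac1{|{\rm Aut}\,\Gamma|}\,
\iota_{\Gamma*}\Big[\prod_{v}N_{g_v}(v)\,\Theta_{g_v}\Big]
\Big(\bigotimes_aR^{-1}_{\la_a}(\Psi_a)\sigma_a\otimes\bigotimes_eE_e\Big).
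\label{graph}
\end{equation}
Here $N_{g_v}(v)$ is the Verlinde number of $G$ at level $k$ for the genus and colors of the vertex $v$. The edge and vertex factors are
\begin{align*}
E_e&=\frac{\big(1-R_\la^{-1}(\Psi')\otimes R_{\la^*}^{-1}(\Psi'')\big)\eta_B^{-1}}{\Psi'+\Psi''},\\
\Theta_g(b_1,\dots,b_s)&=\sum_{j\geq0}\frac1{j!}\,\pi_*\int_{G/H}
b_1\star\cdots\star b_s\star Z(\Psi_{s+1})\star\cdots\star Z(\Psi_{s+j})\star h^{\star g},
\end{align*}
with $Z(z)=z\,(1-R_0^{-1}(z))\,1$ and $h=\sum_w\sigma_w\star\sigma_{w^\vee}$. The subscript in $R_0$ is the weight $\la=0$. All the sums are finite.

For $d\in H_2(G/H,\bz)$, define $m(d)=(m_i)_{i\in I_\gm}$ by
\begin{equation}
\sum_{i\in I_\gm}m_i\al_i\equiv\sum_{a=1}^nw_a*\la_a+2(1-g)\rho_\gm+\kappa d
\qquad\text{modulo the span of }\Delta_\gh .
\label{md}
\end{equation}
This is the conservation law for the center of $H$ in a back-ground with instanton number $d$.

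\begin{thm}\label{main}
Let $k\geq0$ and $2g-2+n>0$, and suppose that $B$ is semisimple for generic $q$. If $g\geq1$, assume {\rm(S)}. Then
\begin{multline}
F(0,w_{\max})^{g-1}\prod_{a=1}^nF(\la_a,w_a)\sum_dq^d\prod_{i\in I_\gm}\frac1{m_i!}
\Big(\frac{F(0,s_i)}{\ep_i}\Big)^{m_i}\\
\times\pi_*\Om_{g,n+|m|}\big(O_{\la_1,w_1},\dots,O_{\la_n,w_n},\phi^m\big)
=\bG_{g,n}(\la_a;\sigma_{w_a})
\label{mainformula}
\end{multline}
in $H^*(\oM_{g,n})$. Here $m=m(d)$, and the sum is over those $d$ for which all the $m_i$ are non-negative integers. For every other $m$ the class $\pi_*\Om_{g,n+|m|}$ vanishes.

In particular, the unperturbed correlator vanishes unless $m(d)=0$ for some $d$. In that sector it is given by {\rm(\ref{intro})}.
\end{thm}

\begin{proof}
We use the theorem of Givental and Teleman \cite{Gi,Te} in the form stated in \cite{PPZ1}. A homogeneous semisimple CohFT with unit in genus zero has a unique homogeneous extension with unit to all genera. This extension is obtained from its degree zero part by the action of an $R$-matrix. The $R$-matrix solves $[R_{j+1},E\circ]=(j+\mathsf M)R_j$, where $E$ is the Euler field and $\mathsf M$ is the grading operator.

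By (\ref{deg}), the theory $\Om^t$ is homogeneous. Its Euler field at $t$ is $E=\sum_i(1-r_i)t_i\phi_i$, and $\mathsf M$ has the eigenvalue $r_{\la,w}-\hat c/2$ on $O_{\la,w}$. By (\ref{ring}) its algebra is the tensor product of the Verlinde algebra and $B$. Both factors are semisimple for generic positive $y$.

From (\ref{coupling}) and (\ref{basis}) we have $t_i\phi_i=e_{0,s_i}/\ep_i$. Therefore
\[
E=\sum_{i\in I_\gm}2(\rho_\gm,\al_i^\vee)\,e_{0,s_i},\qquad E\circ=1\otimes\xi .
\]
Since $(\rho_\gm,\rho)=(\rho_\gm,\rho_\gm)$, the charges (\ref{charge}) give $\mathsf M=\bigoplus_\la\mathsf M_\la$. The formulas (\ref{sol}) preserve this decomposition, so $R=\bigoplus_\la R_\la$.

Next, $w_{\max}*0=-2\rho_\gm$, so (\ref{ring}) gives
\[
\eta(e_{\la,w},e_{\la',w'})=K\,\delta_{\la'\la^*}\,\eta_B(\sigma_w,\sigma_{w'}),\qquad
K=y^{2\rho_\gm}F(0,w_{\max}).
\]
The classes $K^{g-1}\Om^t_{g,n}$ form a CohFT with the same product and with metric $\eta/K$. Its degree zero part is the product of the Verlinde numbers and the topological field theory of $B$. The action of $R$ on this part is exactly (\ref{graph}). Hence
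\begin{equation}
K^{g-1}\,\Om^t_{g,n}(e_{\la_1,w_1},\dots,e_{\la_n,w_n})=\bG_{g,n}(\la_a;\sigma_{w_a}).
\label{shifted}
\end{equation}

It remains to separate the instanton sectors. The term $m$ of (\ref{shift}) contributes to (\ref{shifted}) a multiple of the monomial $y^{m-\sum w_a*\la_a+2(g-1)\rho_\gm}$. Different $m$ give different monomials. The right side is a rational function of $q$, because the unique solution of (\ref{rec}) does not depend on how the eigenvalues of $\xi$ are labelled. So only the monomials $y^{\kappa d}=q^d$ can occur, and this is the condition (\ref{md}). Substituting (\ref{coupling}) and (\ref{basis}) gives (\ref{mainformula}).
\end{proof}

\subsection{Arbitrary Subgroups on the Sphere}

On the sphere the condition on $B$ can be dropped. The theorem always applies to $G/T$, and it evaluates the right side of (\ref{HT}). Take inputs $O_{\la_a,w_a}$ with $w_a\in\Wgh$. Let the output have labels $\la$ and $(w,d)$, and let $t_{-b}w'\in\hWgh$ be the corresponding element. The correlator vanishes unless
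\[
\sum_aw_a*\la_a\equiv w*\la-\kappa d\qquad\text{modulo the span of }\Delta_\gh .
\]
When this condition holds, we have for every $G/H$ and every $k$
\begin{multline}
\Om(O_{\la_1,w_1},\dots,O_{\la_n,w_n}|O_{\la,(w,d)})
=\frac{F(\la,w)}{\prod_aF(\la_a,w_a)}\\
\times[q^b]\,\bG^{T}_{0,n+1}\big(\la_1,\dots,\la_n,\la^*;\sigma_{w_1},\dots,\sigma_{w_n},\sigma_{w'^\vee}\big).
\label{sphere}
\end{multline}
The graph sum and the Schubert classes on the right are those of $G/T$.

\subsection{The Minimal Models and the Large Level Limit}

Let $G/H=SU(2)/U(1)$. Then $\la=0,\dots,k$ and $B=\bc[\sigma]/(\sigma^2-q)$. Put $x=(\la+1)/\kappa$ and $q=1$. We have $\xi=2\sigma$ and $\mathsf M_\la={\rm diag}(x-\frac12,\frac12-x)$. The formulas (\ref{sol}) give
\[
R_\la^{-1}(z)\,1=\sum_{j\geq0}\frac{(-z\sigma)^j}{16^j\,j!}\prod_{s=1}^j\big((2s-1)^2-4x^2\big).
\]
This is the series found in \cite{PPZ2} for Witten's $\kappa$-spin class, where it also appears together with the $sl_2$ Verlinde algebra. Each field occurs twice in our model, because we have not divided by the center of $SU(2)$.

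The normalization can be checked as well. For $g=0$, $n=3$ and no screenings, (\ref{ring}) gives the operator product coefficient
\[
O_{\la_1,1}\,O_{\la_2,1}=
\left(\frac{\gamma\big(\frac{\la_1+\la_2+1}\kappa\big)\,\gamma\big(\frac1\kappa\big)}
{\gamma\big(\frac{\la_1+1}\kappa\big)\,\gamma\big(\frac{\la_2+1}\kappa\big)}\right)^{1/2}O_{\la_1+\la_2,1}
\qquad(\la_1+\la_2\leq k),
\]
as is known for the $N=2$ minimal models \cite{MSS}. For $k=1$, take (\ref{mainformula}) with three insertions of $\phi$. Then $d=m=1$, and we get $\int\Om_{0,4}(\phi^4)=\gamma(1/3)^3/3$. Multiplying by the four factors $F(0,s)$ and by $F(0,w_{\max})^{-1}$ gives $1/3$, the four point number of the 3-spin theory.

Now return to a general $G/H$ with semisimple $B$. Fix $\la_1,\dots,\la_n$ and $g=0$, and let $k$ be large. Only finitely many colorings contribute to (\ref{graph}), and the Verlinde numbers become tensor product multiplicities. By (\ref{sol}), each $R_{\la,j}$ is a polynomial in $\nu_\la$. At $\nu_\la=0$ it is the $R$-matrix of the Gromov--Witten theory of $G/H$, which has the same $\xi$ and the grading (\ref{M}) without its last term. Hence $\bG_{0,n}$ is a polynomial in $1/\kappa$, and
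\begin{equation}
\bG_{0,n}(\la_a;\sigma_{w_a})=\dim(V_{\la_1}\otimes\cdots\otimes V_{\la_n})^G\;
{\rm GW}^{G/H}_{0,n}(\sigma_{w_1},\dots,\sigma_{w_n})+O(1/\kappa).
\label{large}
\end{equation}
Here $V_\la$ is the finite dimensional representation, and ${\rm GW}_{0,n}$ is the full Gromov--Witten class in $H^*(\oM_{0,n})$. So the perturbed gauged WZW model is a polynomial deformation of the genus zero theory of the sigma model on $G/H$.

\section{Conclusions}

We have evaluated the correlators of the topological $G/H$ gauged WZW models coupled to gravity, sector by sector in the instanton number. The spectral flow (\ref{NS}) reduces the observables to a finite set, and (\ref{mainformula}) and (\ref{sphere}) then give the values of their correlators. No Landau--Ginzburg description is needed, and $G$ may be of any type.

The level enters the answer in three places: the Verlinde numbers, the spectral parameter $\nu_\la$, and the Gamma product $F$. The formula also shows that the correlators are tautological classes. The coefficient of $q^d$ in (\ref{graph}) must vanish whenever some $m_i(d)$ is negative. Under (S) this gives relations among tautological classes for each simple Lie algebra, as in \cite{PPZ2} for $sl_2$.

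Some questions remain. We have not proved (S). Without it, the classes (\ref{graph}) with $g\geq1$ are the unique homogeneous extension of the perturbed genus zero theory. When the small quantum cohomology of $G/H$ is not semisimple, our result is limited to the sphere. We have also kept $H$ as the gauge group, so the further identification by the center of $G$ and the resolution of its fixed points have not been discussed. Finally, unitarity was essential in (\ref{node}), and the fractional levels raised in \cite{NS} would need a different argument.

\appendix
\section{Matrix Elements of the Ghost System}

In this appendix $H=T$. Let $\gn$ be the algebra of Laurent polynomial loops in the span of the negative root spaces. Its roots are $-\al+n\delta$, with $\al\in\Delta^+$ and $n\in\bz$. We regard them as linear forms on $\hat\gt=\gt^\bc\oplus\bc\,z\partial_z$.

The modes of the ghosts define an operator $\psi(y)$ for each $y\in\gn$. The ghost currents make $\gn$ act on $\mathcal F$, with $[y,\psi(y')]=\psi([y,y'])$. Let $\partial$ be the operator $G_0$ of the model with $k=0$, rescaled so that
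\[
\{\partial,\psi(y)\}=y .
\]
It has square zero, so it commutes with $\gn$. It kills every $\varphi_{\hw}$ and every $\langle\varphi_{\hw}|$, since these are the chiral primaries at $k=0$. The $\hat\gt$-weight of $\varphi_{\hw}$ is $\hw\hat\rho-\hat\rho$. Below we write $\varphi=\varphi_{\hw}$ and $\varphi'=\varphi_{\hw'}$.

\begin{lem}\label{A1}
For $y\in\gn$ and $x\in U(\gn)$ we have $\langle\varphi'|yx|\varphi\rangle=0$.
\end{lem}

\begin{proof}
We have $yx=\{\partial,\psi(y)x\}$, and $\partial$ kills both states.
\end{proof}

\begin{lem}\label{A2}
If $\langle\varphi'|\psi(y)x|\varphi\rangle\neq0$ for some $y\in\gn$ and $x\in U(\gn)$, then $\hw'\hw^{-1}$ is an affine reflection.
\end{lem}

\begin{proof}
We may take $y$ to be a root vector and $x$ a monomial in root vectors. These vectors generate a finite dimensional nilpotent subalgebra. Let $\mathcal N$ be its group. Using right invariant vector fields, define a one-form on $\mathcal N$ by
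\[
\vartheta_u(y)=\langle\varphi'|\psi(y)u|\varphi\rangle .
\]
By hypothesis it is non-zero at some $u$. It is closed, since
\begin{align*}
d\vartheta_u(y_1,y_2)&=\langle\varphi'|\big(\psi(y_2)y_1-\psi(y_1)y_2+\psi([y_1,y_2])\big)u|\varphi\rangle\\
&=\langle\varphi'|\,[\partial,\psi(y_1)\psi(y_2)]\,u|\varphi\rangle=0 .
\end{align*}
Under conjugation by $\hat\gt$ it has the weight $\varpi=\hw'\hat\rho-\hw\hat\rho$. This is not zero, because the ghost numbers of $\varphi$ and $\varphi'$ differ.

Let $h\in\hat\gt$ satisfy $\varpi(h)=0$. By Cartan's formula, the contraction of $\vartheta$ with the vector field of $h$ is constant. It vanishes at the identity. Thus
\begin{equation}
\vartheta_u\big(h-\Ad(u)h\big)=0 .
\label{contr}
\end{equation}

Let $K$ be the space of $y\in\gn$ with $\psi(y)\varphi=0$, and $K'$ the space of $y$ with $\langle\varphi'|\psi(y)=0$. They are the intersections of $\gn$ with $\hw\hat\gn_+$ and $\hw'\hat\gn_-$, where $\hat\gn_\pm$ are the triangular subalgebras of the affine Lie algebra. So they are $\hat\gt$-stable subalgebras. Since $y=\{\partial,\psi(y)\}$, the group $\exp K$ fixes $\varphi$, and $\exp K'$ fixes $\langle\varphi'|$.

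The vector $\psi(y)u\varphi$ is the semi-infinite wedge of the subspace $\Ad(u)K+\bc y$. Its pairing with $\langle\varphi'|$ is non-zero exactly when this subspace is complementary to $K'$. So at a point $u$ where $\vartheta_u\neq0$, the kernel of $\vartheta_u$ on $\gn$ is $\Ad(u)K+K'$. By (\ref{contr}) there are $\ell\in K$ and $\ell'\in K'$ with
\[
h+\ell'=\Ad(u)(h+\ell).
\]

Suppose that no root of $\gn$ vanishes on $h$. By induction on the height of the finite roots, $h+\ell=\Ad(a)h$ and $h+\ell'=\Ad(a')h$ for some $a\in\exp K$ and $a'\in\exp K'$. Then $a'^{-1}ua$ centralizes $h$, so it equals 1. It follows that
\[
\vartheta_u(y)=\langle\varphi'|\psi(\Ad(a'^{-1})y)|\varphi\rangle .
\]
This is non-zero for some $y$, so $\varpi$ is itself a root of $\gn$. That contradicts $\varpi(h)=0$.

The hyperplane $\ker\varpi$ is therefore covered by countably many root hyperplanes, and it must be one of them. So $\hw'\hat\rho-\hw\hat\rho$ is a non-zero multiple of a real root $\hat\beta$. The two weights have the same norm, which forces $\hw'\hat\rho=s_{\hat\beta}\hw\hat\rho$. Since $\hat\rho$ is regular, $\hw'=s_{\hat\beta}\hw$.
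\end{proof}

\section{Evaluation of the Chevalley Operators}

We continue with $H=T$.

\begin{lem}\label{B1}
Let $\hw\to\hw'$ be an edge {\rm(\ref{edges})} with $\beta=\al_i$, and let $\hw*\la-\hw'*\la=m\al_i$. Put $\ep=\ep_i$. Then $m\ep=\{(w\nu_\la,\al_i)\}$, and the coefficient {\rm(\ref{entry})} equals
\[
\big(\ep t_i\gamma(\ep)\big)^m\big/\gamma(m\ep).
\]
\end{lem}

\begin{proof}
By spectral flow we may take $\hw=w$. Write $\al=\al_i$. Then $m=(w(\la+\rho),\al^\vee)+n/\ep$, where $n=0$ if $(w\nu_\la,\al)>0$ and $n=1$ otherwise. This gives the first statement.

Only screenings of type $i$ occur. The current $f=f_i$ does not involve $\psi^\al$ or $\chi_\al$. It belongs to an $sl_2$ current algebra of level $1/\ep-2$, acting on $L(\la)$ and the remaining ghosts. Let $|v\rangle$ be the factor of $O_{\la,w}$ in that space. By (\ref{obs}), applied to the subgroup with the single simple root $\al$, it lies in the top component of an irreducible $\widehat{sl}_2$-module. It is the highest vector of this component if $n=0$, and the lowest if $n=1$.

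In both cases $f_j|v\rangle=0$ for $j>-n$, and $|v\rangle$ is a highest vector of weight $m-1$ for the $sl_2$ containing $f_{-n}$. Up to a phase,
\[
O_{\la,\hw'}=\frac1{N!}\,f_{-n}^{\,N}\,\psi^\al_{-n}\,O_{\la,w},\qquad N=m-1 .
\]
Conservation of energy selects the mode $f_{-n}$ from each current. So the correlator of $\psi^\al(1)f(z_1)\cdots f(z_N)$ is $N!\prod_az_a^{n-1}$, up to a phase. Including (\ref{coulomb}), we find that (\ref{entry}) equals $(\ep t_i)^m\,N!\;\mathcal S(N\ep,1-2\ep,-\ep)$, where
\[
\mathcal S(a,b,c)=\int\prod_{s=1}^N\frac{d^2z_s}\pi\,|z_s|^{2a-2}|1-z_s|^{2b-2}\prod_{s<s'}|z_s-z_{s'}|^{4c}.
\]
The integral converges at these values by section 2.2. Wherever it converges it is given by the formula of Dotsenko--Fateev and Aomoto \cite{DF},
\[
\mathcal S(a,b,c)=N!\prod_{j=0}^{N-1}
\frac{\gamma(a+jc)\,\gamma(b+jc)\,\gamma((j+1)c)}{\gamma(a+b+(N-1+j)c)\,\gamma(c)} .
\]
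At our values the factors $\gamma(a+jc)\gamma(b+jc)$ telescope to $\gamma(\ep)/\gamma(m\ep)$. The remaining factors are
\[
\prod_{j=1}^N\frac{\gamma(-j\ep)\gamma(j\ep)}{\gamma(-\ep)}=\frac{\gamma(\ep)^N}{N!^2},
\]
by the identity $\gamma(x)\gamma(-x)=-1/x^2$. Hence $N!\,\mathcal S=\gamma(\ep)^m/\gamma(m\ep)$.
\end{proof}

The next lemma is close in spirit to Mare's characterization of the quantum product \cite{Ma}.

\begin{lem}\label{B2}
Multiply each term of {\rm(\ref{chev})} by a number $C(e)$ depending only on the edge $e$, and call the resulting operators $X_i$. Suppose that the $X_i$ commute and that $C(e)=1$ whenever $\beta$ is simple. Then $C(e)=1$ for every edge.
\end{lem}

\begin{proof}
A matrix element of $[X_i,X_j]$ is a sum over paths of two edges. A path $e_1,e_2$ with roots $\beta_1,\beta_2$ contributes $C(e_1)C(e_2)$ times the $(i,j)$ component of $\beta_1^\vee\wedge\beta_2^\vee$, up to an overall sign. The sum vanishes for the given $C$. It also vanishes for $C\equiv1$, since the quantum product is commutative. So it cannot happen that exactly one path has $C(e_1)C(e_2)\neq1$ and that this path has $\beta_1\neq\beta_2$.

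Suppose first that some classical edge $e:w\to w'=s_\beta w$ has $C(e)\neq1$, and choose it with $l(w)$ minimal. The root $\beta$ is not simple. Take a simple reflection $s=s_\al$ with $sw'<w'$. By the lifting property of the Bruhat order, $sw<w$ and $sw<sw'$. A Bruhat interval of length two has exactly two middle elements. So the classical paths from $sw$ to $w'$ are
\[
sw\to w\to w',\qquad sw\to sw'\to w' .
\]
The first has product $C(e)$ and roots $\al\neq\beta$. The second has product 1, by minimality. This is impossible.

Now suppose that a quantum edge $e:w\to s_\beta w$ has $C(e)\neq1$. Choose it with $(\rho,\beta^\vee)$ minimal, and then with $l(w)$ minimal for this $\beta$. Again $\beta$ is not simple. Take a simple reflection $s=s_\al$ with $sw<w$, and consider the paths of degree $q^{\beta^\vee}$ from $sw$ to $s_\beta w$.

A path of two quantum edges has product 1, since both degrees are smaller. A path whose first edge is quantum and whose second is classical has product 1, since $l(sw)<l(w)$. If the first edge is classical, the second has root $\beta$ and ends at $s_\beta w$, so it is $e$. This last path has product $C(e)$ and roots $\al\neq\beta$. This is again impossible.
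\end{proof}

\end{document}
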